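\documentclass[a4paper,12pt,intlimits,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\S{{\mathbb S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\begin{document}
\title[The cubic Szeg\H o equation: short proofs]{Short proofs of the Lax pair
and of the classification of traveling waves for the cubic Szeg\H o equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37K10, 47B35, 35C07}
\keywords{Cubic Szeg\H o equation, Lax pairs, Hankel operators, traveling waves}

\begin{abstract}
G\'erard and Grellier found a Lax pair for the equation
$i\partial_tu=\Pi(|u|^2u)$ on the Hardy space of the circle, and used it to
determine all the traveling waves. We give short self-contained proofs of both
theorems. The Lax pair is obtained by expanding one orthogonality relation.
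For the classification, we observe that a wave $u$ of nonzero velocity and its
image under the square of its Hankel operator lie in the same eigenspace of a
Benjamin--Ono Lax operator. These eigenspaces are lines, and the problem
reduces to an elementary differential equation. No inverse spectral theory is
needed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
The cubic Szeg\H o equation was introduced by P.~G\'erard and S.~Grellier
\cite{GG1} as a model of Hamiltonian evolution without dispersion. Their study
rests on a Lax pair, in the sense of \cite{L}, built from Hankel operators. Its
most difficult application in \cite{GG1} is the classification of traveling
waves.

Two proofs of this classification are known to us. The first one
\cite[Section 9]{GG1} shows that a wave is rational, by Kronecker's theorem,
and describes the joint spectrum of two commuting operators. It then excludes
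the unwanted spectra by a case analysis, which involves the Cayley--Hamilton
theorem and a trace computation. The second one, given in \cite{GG4} and in
\cite[Section 5.2]{GG5}, is much shorter, but it comes at the end of a theory.
It uses the Blaschke products attached to the singular values of two Hankel
operators, their evolution under the flow, the interlacing of these singular
values, and an inverse spectral formula. The purpose of this note is to give a
proof which needs none of these tools, starting from the equation itself.

\subsection{The setting}
On the unit circle $\S^1$, we write
$$(f|h)=\int_{\S^1}f\overline h\,\frac{d\theta}{2\pi}\ ,\qquad
\|f\|^2=(f|f)\ ,\qquad D=-i\partial_\theta=z\partial_z\ .$$
A subscript $+$ on a function space means that the Fourier coefficients of
negative index vanish. Elements of $L^2_+$ are identified with their
holomorphic extensions to the unit disc, and $\Pi$ is the orthogonal projector
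of $L^2$ onto $L^2_+$. The cubic Szeg\H o equation is
\begin{equation}\label{S}
i\partial_tu=\Pi(|u|^2u)\ .
\end{equation}
For $u\in L^\infty_+$ and $b\in L^\infty$, the Hankel operator $H_u$ and the
Toeplitz operator $T_b$ act on $L^2_+$ by
$$H_uh=\Pi(u\overline h)\ ,\qquad T_bh=\Pi(bh)\ .$$
The former is antilinear. The latter is linear, and selfadjoint if $b$ is real.

A {\it traveling wave} of velocity $c\in\R$ and pulsation $\omega\in\R$ is a
solution of \eqref{S} of the form $e^{-i\omega t}u(e^{-ict}z)$ with
$u\in H^{1/2}_+$. By substitution, this amounts to the profile equation
\begin{equation}\label{trav}
cDu+\omega u=\Pi(|u|^2u)\ .
\end{equation}

\subsection{Main results}
The first statement is Theorem 1.1 of \cite{GG1}, in its precise form,
Theorem 3.1.

\begin{theorem}[G\'erard--Grellier]\label{thLax}
Let $s>\frac12$ and $u\in C(\R,H^s_+)$. Then $u$ solves \eqref{S} if and only if
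\begin{equation}\label{Lax}
\frac d{dt}H_u=[B_u,H_u]\ ,
\end{equation}
where $B_u$ is the skew-adjoint operator $\frac i2H_u^2-iT_{|u|^2}$.
\end{theorem}

The second statement is Theorem 1.4 of \cite{GG1}, with the velocities and
pulsations made explicit.

\begin{theorem}[G\'erard--Grellier]\label{thTrav}
Let $u\in H^{1/2}_+\setminus\{0\}$ and $c,\omega\in\R$.
\begin{enumerate}
\item If $c=0$, then $u$ solves \eqref{trav} if and only if
$$u(z)=\alpha\prod_{j=1}^N\frac{z-\overline p_j}{1-p_jz}\ ,\qquad
N\ge0\ ,\quad |p_j|<1\ ,\quad |\alpha|^2=\omega\ .$$
\item If $c\ne0$, then $u$ solves \eqref{trav} if and only if either
$u(z)=\alpha z^\ell$ with $\ell\ge0$ and $|\alpha|^2=\omega+c\ell$, or
$$u(z)=\frac{\alpha z^\ell}{1-qz^N}\ ,\qquad
0<|q|<1\ ,\quad 0\le\ell\le N-1\ ,$$
with
\begin{equation}\label{param}
c=\frac{|\alpha|^2}{N(1-|q|^2)}\ ,\qquad
\omega=\frac{|\alpha|^2}{(1-|q|^2)^2}-c\ell\ .
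\end{equation}
\end{enumerate}
\end{theorem}

\noindent Here $N$ and $\ell$ are integers and $\alpha,p_j,q$ are complex
numbers. In \cite{GG1}, $q$ is written $p^N$, and the monomials correspond to
$p=0$.

Let us say what is borrowed and what is new. Theorem \ref{thLax} follows from
an operator identity, which is proved in \cite{GG1} and in
\cite[Lemma 1]{GG3} by successive splittings along $\Pi$ and $I-\Pi$. In
section \ref{sLax} we put that computation in a symmetric form, where it
becomes the expansion of a single product.

The main simplification concerns Theorem \ref{thTrav}. We keep from
\cite{GG1} the operator $D-\frac1cT_{|u|^2}$, its commutation with $H_u^2$, and
the plan of proving first that $H_u^2u$ is a multiple of $u$. This last fact
takes up most of Section 9 of \cite{GG1}. Now $D-T_v$, for real $v$, is the Lax
operator of the Benjamin--Ono equation, and G\'erard and Kappeler
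\cite[Proposition 2.1]{GK} have since shown, by a min--max argument of a few
lines, that its eigenvalues are always simple. The required fact follows at
once. As far as we know, this consequence has not been noticed. The closest work
is by Thirouin \cite{T}, who pointed out that the Benjamin--Ono operator occurs
in the analogous problem for a quadratic Szeg\H o equation, and analyzed it on
each Schmidt subspace of a Hankel operator, following \cite{GG1}. Like
\cite{GG1}, we conclude with a Riccati equation. We obtain it by
differentiating $|u|^2$, rather than from the Blaschke product generating
$\ker H_u$ and Rouch\'e's theorem. In particular, for $c\neq0$, we do not need
to know beforehand that $u$ is rational.

The argument of G\'erard and Kappeler is given in full in the appendix, so that
only textbook facts are used without proof. The other applications of the Lax
pair in \cite{GG1}, to finite dimensional integrable systems and to
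instability, are not revisited here.

\section{The Lax pair}\label{sLax}
For $u\in L^\infty_+$ and $f,h\in L^2_+$, the definition of $H_u$ gives
\begin{equation}\label{sym}
(H_uf|h)=(u|fh)=(H_uh|f)\ .
\end{equation}
Hence $(H_u^2f|h)=(H_uh|H_uf)$, so that $H_u^2$ is selfadjoint and nonnegative.

\begin{lemma}\label{key}
If $u$ and $\Pi(|u|^2u)$ belong to $L^\infty_+$, then
\begin{equation}\label{id}
H_{\Pi(|u|^2u)}=T_{|u|^2}H_u+H_uT_{|u|^2}-H_u^3\ .
\end{equation}
\end{lemma}

\begin{proof}
Write $H=H_u$ and $T=T_{|u|^2}$, and let $f,h$ be polynomials in $z$. The
functions $u\overline f-Hf$ and $u\overline h-Hh$ have only negative
frequencies. Their product is therefore orthogonal to $u$:
\begin{align*}
0&=\big((u\overline f-Hf)(u\overline h-Hh)\,\big|\,u\big)\\
&=(|u|^2u|fh)-(THf|h)-(THh|f)+(Hf\cdot Hh|u)\ .
\end{align*}
By \eqref{sym}, the first scalar product in the last line is
$(H_{\Pi(|u|^2u)}f|h)$, the third is $(Hh|Tf)=(HTf|h)$, and the fourth is
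$(Hh|H^2f)=(H^3f|h)$. Since polynomials are dense, this is \eqref{id}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thLax}]
Since $H^s$ is an algebra contained in $L^\infty$, Lemma \ref{key} applies. As
$H_u$ anticommutes with $i$, it gives
$$[B_u,H_u]=-i\big(T_{|u|^2}H_u+H_uT_{|u|^2}-H_u^3\big)=H_{-i\Pi(|u|^2u)}\ .$$
Thus \eqref{Lax} follows from \eqref{S} by applying the continuous linear map
$a\mapsto H_a$. Conversely, since $H_a1=a$, we recover \eqref{S} by applying
\eqref{Lax} to the function $1$.
\end{proof}

\begin{remark}
The product in the proof of Lemma \ref{key} has frequencies at most $-2$, which
leaves room for a factor $z$. With $K=H_{\Pi(\overline zu)}$, the same expansion
of
$$\big(z(\overline zu\overline f-Kf)(\overline zu\overline h-Kh)\,\big|\,u\big)=0$$
gives $H_{\Pi(\overline z|u|^2u)}=TK+KT-K^3$. This is the identity behind the
second Lax pair of \cite{GG2,GG3}. We shall not need it.
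\end{remark}

\section{Traveling waves}\label{sTrav}
In this section we prove Theorem \ref{thTrav}. We fix
$u\in H^{1/2}_+\setminus\{0\}$, and recall that $H^{1/2}\subset L^p$ for every
finite $p$.

\subsection{The case of zero velocity}
The functions listed in part (1) satisfy $|u|^2=\omega$ on $\S^1$, hence solve
\eqref{trav} with $c=0$. Conversely, let $\Pi(|u|^2u)=\omega u$. We begin as in
\cite{GG1}. The function $(|u|^2-\omega)u$ has only negative frequencies, and so
does its product with $\overline u$. This product is real valued, hence zero. A
nonzero element of $L^2_+$ is nonzero almost everywhere
\cite[Theorem 17.18]{R}, so $|u|^2=\omega>0$ almost everywhere.

Identity \eqref{id} now reads $H_u^3=\omega H_u$. Therefore $H_u^2/\omega$ is an
orthogonal projector onto the range of $H_u$. This range is finite dimensional,
because
$${\rm Tr}\,H_u^2=\sum_{k\ge0}\|H_uz^k\|^2=\sum_{k\ge0}(k+1)|\hat u(k)|^2<\infty\ .$$
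Hence $H_uP=0$ for some nonzero polynomial $P$. The frequencies of
$u\overline P$ then lie between $-\deg P$ and $-1$, so $u$ is rational. Being
bounded, it has no pole in the closed disc. Divide $u$ by one factor
$(z-\overline p_j)/(1-p_jz)$ for each of its zeros $\overline p_j$ in the disc,
counted with multiplicity. The quotient has no zero or pole in the closed disc,
and has constant modulus on $\S^1$. It is constant, by the maximum principle
applied to it and to its inverse. This proves part (1).

\subsection{The case of nonzero velocity}
Let $u$ solve \eqref{trav} with $c\ne0$. Then $Du\in L^2$. Since $H^k$ is an
algebra for $k\ge1$, the equation gives $u\in C^\infty_+$ by induction. The
proof rests on the following fact, which is established in subsection
\ref{ssProp}.

\begin{proposition}\label{eigen}
If $u\neq0$ solves \eqref{trav} with $c\neq 0$, then $H_u^2u=\rho u$ for some
real number $\rho$.
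\end{proposition}

Let us deduce part (2) from it. Set $Q=\|u\|^2$ and $g=H_uu=\Pi(|u|^2)$. Since
$|u|^2$ is real, we have $g(0)=Q>0$ and $|u|^2=g+\overline g-Q$. Consequently,
for any $u\in C^\infty_+$,
\begin{equation}\label{cubic}
\Pi(|u|^2u)=(g-Q)u+H_u^2u\ .
\end{equation}
By Proposition \ref{eigen}, the projector disappears from \eqref{trav}, which
becomes
\begin{equation}\label{odeu}
cDu=(g-Q+\rho-\omega)u\ .
\end{equation}
From $D|u|^2=\overline u\,Du-u\,\overline{Du}$, we get
$$cD|u|^2=(g-\overline g)(g+\overline g-Q)=g(g-Q)-\overline{g(g-Q)}\ .$$
As $g(g-Q)$ vanishes at the origin, applying $\Pi$ yields
\begin{equation}\label{odeg}
cDg=g(g-Q)\ .
\end{equation}
Equations \eqref{odeu} and \eqref{odeg} extend to the disc. Near the origin,
where $g\ne0$, they imply
$$cD\Big(1-\frac Qg\Big)=Q\Big(1-\frac Qg\Big)\ ,\qquad
cD\Big(\frac ug\Big)=(\rho-\omega)\,\frac ug\ .$$
A power series which is an eigenfunction of $D=z\partial_z$ is a monomial.
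Hence $1-Q/g=qz^N$ and $Qu/g=\alpha z^\ell$, where $\alpha\ne0$, $\ell\ge0$, and
$q$ may be zero. We can take $N\ge1$, because $g(0)=Q$. Thus
$(1-qz^N)u=\alpha z^\ell$ near $0$, and therefore on the closed disc. The right
hand side vanishes at most at $0$, so $|q|<1$ and
\begin{equation}\label{form}
u(z)=\frac{\alpha z^\ell}{1-qz^N}\ .
\end{equation}

It remains to decide which functions \eqref{form} solve \eqref{trav}. For $q=0$,
the condition is clearly $|\alpha|^2=\omega+c\ell$. For $0<|q|<1$, we use the
expansion of the Poisson kernel,
$$\frac{1-|q|^2}{|1-qz^N|^2}=\frac1{1-qz^N}+\sum_{k\ge1}\overline q^{\,k}z^{-kN}
\ ,\qquad z\in\S^1\ .$$
It gives first $Q=|\alpha|^2/(1-|q|^2)$ and $g=Q/(1-qz^N)$, and then
$$H_u^2u=\Pi(u\overline g)=\frac Q{1-|q|^2}
\Big(u+\alpha\sum_{1\le k\le\ell/N}\overline q^{\,k}z^{\ell-kN}\Big)\ .$$
Since $u$ vanishes to order $\ell$ at the origin, this is a multiple of $u$ only
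if the sum is empty. So Proposition \ref{eigen} forces $\ell\le N-1$. For such
$\ell$, formula \eqref{cubic} and a differentiation give
$$\Pi(|u|^2u)=\Big(g-Q+\frac Q{1-|q|^2}\Big)u\ ,\qquad
Du=\Big(\frac NQ(g-Q)+\ell\Big)u\ .$$
As $g$ is not constant, \eqref{trav} holds if and only if $cN=Q$ and
$\omega+c\ell=Q/(1-|q|^2)$. These are the relations \eqref{param}.

\subsection{Proof of Proposition \ref{eigen}}\label{ssProp}
We use the following lemma, proved in the appendix.

\begin{lemma}[G\'erard--Kappeler]\label{simple}
If $v\in L^\infty$ is real valued, then every eigenvalue of the operator
$D-T_v$ on $L^2_+$, with domain $H^1_+$, is simple.
\end{lemma}

Write $H=H_u$ and $L=D-\frac1cT_{|u|^2}$. Both operators preserve $C^\infty_+$,
on which we compute. By \eqref{sym} and the Leibniz rule,
$$(H_{Du}f|h)=(u|hDf+fDh)=(HDf|h)+(DHf|h)\ ,$$
that is, $H_{Du}=DH+HD$. Taking the Hankel operators of both sides of
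\eqref{trav} and using Lemma \ref{key}, we obtain
$$c(LH+HL)=-\omega H-H^3\ .$$
The right hand side commutes with $H$, hence
$$LH^2-H^2L=(LH+HL)H-H(LH+HL)=0\ .$$
Now \eqref{trav} says that $Lu=-\frac\omega cu$. Therefore $H^2u$ lies in the
same eigenspace of $L$ as $u$, and $H^2u=\rho u$ by Lemma \ref{simple}. The
number $\rho$ is real because $H^2$ is selfadjoint. This proves Proposition
\ref{eigen}, and with it Theorem \ref{thTrav}.\qed

\section{Appendix: Simplicity of the spectrum of $D-T_v$}
We prove Lemma \ref{simple} by the shift argument of
\cite[Proposition 2.1]{GK}. The operator $L=D-T_v$ is a bounded selfadjoint
perturbation of $D$. It therefore has an orthonormal basis of eigenfunctions,
with eigenvalues tending to $+\infty$. Since $|zh|=|h|$ on $\S^1$ and
$D(zh)=z(Dh+h)$, we have
$$(L(zh)|zh)=(Lh|h)+\|h\|^2\ ,\qquad h\in H^1_+\ .$$
Suppose that $\lambda$ is a multiple eigenvalue, and let $V$ be the sum of the
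eigenspaces with eigenvalues less than $\lambda$. The space
$V\oplus\ker(L-\lambda)$ has dimension at least $\dim V+2$, so it contains a unit
vector $f$ orthogonal to $1$ and to $zV$. Then $f=zh$, where $h\in H^1_+$ is a
unit vector orthogonal to $V$. Hence
$$\lambda\ge(Lf|f)=(Lh|h)+1\ge\lambda+1\ ,$$
which is absurd.\qed

\end{document}
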